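\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Op}{{\rm Op}_\eps}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\ex}{{\rm exp}}
\newcommand{\eproof}{\hfill$\Box$\medskip}

\title{Sharp self-averaging for pure states in time reversal\\
for the parabolic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time reversal for the paraxial wave equation in the radiative
transfer regime. The random medium is bounded and mixing in the direction of
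propagation, and need not be Markovian. We prove that the signal refocused
from one source at one frequency is self-averaging, without blurring at the
array and without averaging over the position of the source. This follows from
a concentration estimate that is uniform over all initial fields of unit energy
and all bounded quadratic observables. If $\eps$ is the ratio of the
correlation length to the mean free path, the fluctuations have exponential
tails and size $\eps^{1/2}$ in two or more transverse dimensions, and
$\eps^{1/4}$ in one. Both exponents are optimal. We also obtain a rate of
convergence to the solution of the transport equation. Strichartz estimates
for the random evolution take the place of the usual $L^2$ bound on the Wigner
transform.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A time-reversal mirror records the wave produced by a small source and sends
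it back, last arrivals first. The returning wave focuses near the source. In a
scattering medium the focal spot is narrower than in a uniform one, and its
shape is nearly the same for all realizations of the medium
\cite{BPZ,FinkPrada}. The second property, self-averaging, is what allows one
to predict a single experiment from an averaged equation.

Self-averaging was first proved for pulses in layered media by Clouet and
Fouque \cite{CF}, and then studied for the parabolic equation in
\cite{BPZ,PRS} and in random geometrical optics in \cite{BKR}. The radiative
transfer regime, where the wave interacts fully with the inhomogeneities, was
treated by Bal, Papanicolaou and Ryzhik \cite{BPR}. They showed that the
back-propagated signal converges in probability when the medium is Markovian
in the direction of propagation, the array blurs the recorded signal, and the
result is averaged over the position of the source. The last two conditions
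make the Wigner transform and its test function square integrable. The authors
of \cite{BPR} doubted that the limit remains deterministic under the weaker
bound that comes from conservation of energy alone. Square integrable Wigner
transforms, or mixtures of states, are also the setting of the extensions to
non-Markovian media by Fannjiang \cite{Fannjiang} and by Goudon and Vasseur
\cite{GV}.

More is known for Gaussian media. In the white noise (It\^o--Schr\"odinger)
model the moments solve closed equations. These were used by Bal \cite{Bal04}
to exhibit instability for sufficiently singular Wigner data, by Bal and Pinaud
\cite{BP1,BP2} to find the size of the scintillation for families of
concentrating data, and by Garnier and S{\o}lna \cite{GS} to describe the
fourth moment. For Wigner data concentrated at a point in space, fluctuations
of order $\sqrt\eps$ were identified in \cite{KPR} for white noise, and by
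Komorowski and Ryzhik \cite{KR} for an Ornstein--Uhlenbeck potential. Bal and
Nair \cite{BN} derive speckle statistics for Gaussian media in a different
scaling.

In this paper we show that, for a class of media containing that of
\cite{BPR}, neither blurring nor averaging over sources is needed. We prove
that \emph{every} bounded quadratic functional of \emph{every} wave of finite
energy is self-averaging. We find the optimal rate in each dimension, and show
that deviations have exponential tails. In particular, the Wigner transform of
a family of waves of bounded energy never has a random limit in these media.
In the physical case of two transverse dimensions, our bound on the
fluctuations stays small over $o(\eps^{-1})$ mean free paths. To our
knowledge, for media that are not white in the direction of propagation,
neither the optimal rate for arbitrary pure states nor uniformity in the
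observable was known. We do not identify the law of the fluctuations. Our
assumptions also exclude Gaussian potentials, so the results do not contain
those of \cite{BP1,BP2,KPR,KR}.

The limit of the \emph{average} Wigner transform was obtained in
\cite{Spohn,EY} for time-independent potentials and in \cite{BPR1,PV} for
time-dependent ones. For a time-independent Gaussian potential on
$\mathbb Z^3$, Chen \cite{Chen} and Butz \cite{Butz} proved self-averaging by
diagrammatic expansions. Butz allows arbitrary initial states, with smooth
test functions and a small power as the rate. The idea that a dispersive bound
for the random dynamics yields concentration is used by Black, Drogin and
Hern\'andez \cite{BDH2}, who apply the Gaussian Poincar\'e inequality to the
resolvent of the Anderson model. We use it for a martingale. Our dispersive
bound rests on a square root cancellation in the propagator, as in
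\cite{BDH1}. It is a relative of the stochastic Strichartz estimates of
\cite{BM}, and its proof uses the approximation by piecewise free waves
familiar from the spaces $U^p$ and $V^p$ \cite{KochTataru}.

The paper is organized as follows. Section \ref{sec:signal} expresses the
back-propagated signal as a quadratic functional of the wave and introduces
the transport equation. Section \ref{sec:main} contains the theorems and the
hypotheses on the medium. Section \ref{sec:proofs} contains the proofs.

\section{The back-propagated signal in the parabolic approximation}
\label{sec:signal}

\subsection{Scaling and the time-reversal operator}

We fix the wave number to be one. In the radiative transfer scaling, for which
we refer to \cite{BPR}, the parabolic wave equation is
\[
i\eps\frac{\partial\psi}{\partial z}+\frac{\eps^2}{2}\Delta_x\psi
-\sqrt\eps\,V\Big(\frac z\eps,\frac x\eps\Big)\psi=0,
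\qquad x\in\Rm^d,\quad 0<\eps\le1 .
\]
We work in the fast variables $t=z/\eps$, $y=x/\eps$, where it reads
\begin{equation}\label{eq:sch}
i\frac{\partial\psi}{\partial t}=-\frac12\Delta_y\psi+\sqrt\eps\,V(t,y)\psi .
\end{equation}
Let $U(t)$ be the unitary operator on $L^2(\Rm^d)$ that maps $\psi(0)$ to
$\psi(t)$. The mirror is at $z=L$, and we set $T=L/\eps$ throughout. We write
$\langle u,v\rangle=\int\bar uv$, $\hat u(k)=\int e^{-ik\cdot y}u(y)dy$ and
$D=-i\nabla_y$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function
and the operator norm of an operator.

The array has a bounded real aperture function $\chi(x)$. Blurring is
convolution with a finite real measure $f(dy)$, and $f=\delta_0$ means that
there is none. Apart from phase conjugation, the array thus acts by
\[
A_\eps=\chi(\eps y)\,\hat f(D)\,\chi(\eps y),\qquad
\|A_\eps\|\le\|\chi\|_\infty^2\,|f|(\Rm^d).
\]
A source with profile $\psi_0$ located at $x_0$ emits $\tau\psi_0$, where
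$\tau u(y)=u(y-x_0/\eps)$. On the way back the layers of the medium are
crossed in the opposite order, so the propagator is the transpose of $U(T)$.
After a final conjugation, the signal at the point $x_0+\eps\xi$ is
\[
\psi^B_\eps(\xi;x_0)=\big(\tau^{-1}U(T)^*A_\eps U(T)\tau\psi_0\big)(\xi).
\]
A receiver with profile $\lambda\in L^2(\Rm^d)$, on the same microscopic scale
as the source, measures
\begin{equation}\label{eq:J}
J_\eps=\langle\lambda,\psi_\eps^B(\cdot\,;x_0)\rangle
=\langle U(T)\tau\lambda,\,A_\eps U(T)\tau\psi_0\rangle .
\end{equation}

\subsection{The Wigner transform and the transport equation}

Let $\cB$ be the space of functions
$a(x,k)=(2\pi)^{-d}\int e^{i\eta\cdot x}\hat a(\eta,k)d\eta$, with $\hat a$
measurable and continuous in $k$, for which
\[
\|a\|_{\cB}=\int(1+|\eta|)\sup_k|\hat a(\eta,k)|\frac{d\eta}{(2\pi)^d}<\infty .
\]
The Weyl quantization of $a(\eps y,k)$ is
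\begin{equation}\label{eq:Op}
\Op(a)=\int e^{i\eps\eta\cdot y/2}\,\hat a(\eta,D)\,e^{i\eps\eta\cdot y/2}
\frac{d\eta}{(2\pi)^d},\qquad\|\Op(a)\|\le\|a\|_{\cB}.
\end{equation}
An initial state is a trace class operator $\rho$. It has rank one for a
single wave or a pair of waves. Its Wigner transform at distance $z$ is
defined by
\[
\langle W_\eps(z),a\rangle=\tr\big(\Op(a)\,U(z/\eps)\rho\,U(z/\eps)^*\big).
\]

Let $\hat R(\omega,p)$ be the power spectrum of $V$, defined in Section
\ref{sec:medium}, and put
\begin{equation}\label{eq:L}
\cL b(k)=\int\hat R\Big(\frac{|k|^2-|k+p|^2}{2},p\Big)
\big(b(k+p)-b(k)\big)\frac{dp}{(2\pi)^d}.
\end{equation}
The kernel is nonnegative, symmetric in $k$ and $k+p$, and bounded by an
integrable function of $p$ alone. Hence $\cL$ is bounded on $\cB$ and
generates a jump process $K(z)$, whose expectation when $K(0)=k$ we denote by
${\bf E}_k$. The solution of
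\begin{equation}\label{eq:transport}
\frac{\partial a}{\partial z}=k\cdot\nabla_xa+\cL a,\qquad a(0)=a_0,
\end{equation}
for bounded measurable $a_0$ is
\begin{equation}\label{eq:FK}
a(z,x,k)={\bf E}_k\,a_0\Big(x+\int_0^zK(s)ds,\,K(z)\Big).
\end{equation}
Taking the Fourier transform in $x$ shows that
$\|a(z)\|_{\cB}\le\|a_0\|_{\cB}$. We define $\overline W_\eps$ by
$\langle\overline W_\eps(z),a_0\rangle=\langle W_\eps(0),a(z)\rangle$. It is
the weak solution of $\partial_z\overline W+k\cdot\nabla_x\overline W=
\cL\overline W$ with the deterministic initial data $W_\eps(0)$.

The limiting refocused signal is
\begin{equation}\label{eq:psiB}
\psi^B(\cdot\,;x_0)=b_L(D)\psi_0,\qquad b_L(k)=a(L,x_0,k),\qquad
a_0(x,k)=\chi^2(x)\hat f(k).
\end{equation}
The change $k\to-k$ turns (\ref{eq:transport}) into the equation written in
\cite{BPR}, where the first argument of $\hat R$ has the opposite sign.

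\section{The main results and assumptions on the random medium}
\label{sec:main}

\subsection{The main results}

Assumptions (A1)--(A3) of Section \ref{sec:medium} are in force throughout.
Constants denoted by $C$ depend only on $d$ and on the bounds in these
assumptions. We set
\[
\beta=1\ \hbox{ if }d\ge2,\qquad\beta=\tfrac12\ \hbox{ if }d=1,
\]
and measure random variables in the norm
$\|X\|_\ex=\inf\{c>0:\E\,e^{|X|/c}\le2\}$. This norm controls all moments, and
$\Pm(|X|>r\|X\|_\ex)\le2e^{-r}$.

\begin{theorem}\label{thm1}
Let $\chi$ be bounded and measurable, $f$ a finite measure,
$\psi_0,\lambda\in L^2(\Rm^d)$, $x_0\in\Rm^d$ and $L>0$.

(i) The measured signal (\ref{eq:J}) satisfies
\[
\|J_\eps-\E J_\eps\|_\ex\le C\sqrt{\eps^\beta(1+L)}\;
\|\chi\|_\infty^2\,|f|(\Rm^d)\,\|\lambda\|\,\|\psi_0\| .
\]

(ii) If $\chi$ has compact support and is continuous almost everywhere, then
$\|J_\eps-\langle\lambda,\psi^B\rangle\|_\ex\to0$ as $\eps\to0$, with $\psi^B$
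given by (\ref{eq:psiB}).

(iii) If $\chi\in C_c^\infty$, $\int|y|\,|f|(dy)<\infty$, and $|y|\psi_0$,
$|y|\lambda$ are in $L^2$, then
\[
\|J_\eps-\langle\lambda,\psi^B\rangle\|_\ex\le C'\eps^{\beta/2}(1+L),
\]
with $C'$ independent of $\eps$, $L$ and $x_0$.
\end{theorem}

Part (ii) includes the ideal mirror, for which $f=\delta_0$ and $\chi$ is the
characteristic function of a ball or a box. By (i) and the Borel--Cantelli
lemma, the convergence is almost sure along $\eps=1/n$. Part (i) is a special
case of our central estimate.

\begin{theorem}\label{thm2}
Let $A$ be any bounded operator and $\rho$ any trace class operator on
$L^2(\Rm^d)$. Both are deterministic and may depend on $\eps$ and $L$. Then
$X=\tr\big(A\,U(T)\rho\,U(T)^*\big)$ satisfies, for all $0<\eps\le1$ and
$L\ge0$,
\[
\|X-\E X\|_\ex\le C\sqrt{\eps^\beta(1+L)}\;\|A\|\,\|\rho\|_\tr .
\]
\end{theorem}

The next theorem identifies the mean, again uniformly in the initial state.

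\begin{theorem}\label{thm3}
Let $a$ solve (\ref{eq:transport}) with $a_0\in\cB$. Then
\begin{equation}\label{eq:mean}
\big\|\E\{U(T)^*\Op(a_0)U(T)\}-\Op(a(L))\big\|
\le C(\sqrt\eps\,L+\eps)\|a_0\|_{\cB},
\end{equation}
and for every initial state $\rho$,
\begin{equation}\label{eq:wigner}
\big\|\langle W_\eps(L)-\overline W_\eps(L),a_0\rangle\big\|_\ex
\le C\Big(\sqrt{\eps^\beta(1+L)}+\sqrt\eps\,L\Big)\|a_0\|_{\cB}\|\rho\|_\tr .
\end{equation}
If $a_0\in\cS(\Rm^{2d})$, then also
\begin{equation}\label{eq:sup}
\Big\|\sup_{0\le z\le L}|\langle W_\eps(z)-\overline W_\eps(z),a_0\rangle|
\Big\|_\ex\le C_{a_0,L}\,\eps^{\beta/2}\log(2/\eps)\,\|\rho\|_\tr .
\end{equation}
\end{theorem}

The convergence theorem for square integrable Wigner transforms,
\cite[Theorem 3.2]{BPR}, read with our sign convention, follows from
(\ref{eq:sup}). Indeed, the Wigner and transport evolutions are contractions
in $L^2(\Rm^{2d})$, so the initial data $W_0$ and the test function may be
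taken in $\cS$. Then $W_0$ is the Wigner transform of
$\rho=(2\pi\eps)^d\Op(W_0)$, whose trace norm is bounded uniformly in $\eps$.

Finally, the power of $\eps$ in Theorem \ref{thm2} cannot be improved in any
dimension. We write $\Var X=\E|X-\E X|^2$, and $R$ for the covariance of $V$.

\begin{theorem}\label{thm4}
(i) Assume that $R\not\equiv0$, $\chi\in C_c^\infty$, $L>0$, and that $b_L$ in
(\ref{eq:psiB}) is not identically zero. Then there are
$\psi_0,\lambda\in\cS(\Rm^d)$ for which
$\liminf_{\eps\to0}\eps^{-1}\Var J_\eps>0$.

(ii) Assume that $d=1$, $R\in L^1(\Rm^2)$ and $\int R>0$. For each
sufficiently small $L>0$ there are $A$ and $\rho$, depending on $\eps$, with
$\|A\|=\|\rho\|_\tr=1$ and $\liminf_{\eps\to0}\eps^{-1/2}\Var X>0$.
\end{theorem}

For $d\ge2$ the rate is therefore attained in the time-reversal experiment
itself. For $d=1$ we show that it is optimal over all observables, and make no
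such claim for a fixed mirror and source.

\subsection{Outline of the proof}

We reveal the medium in layers of unit thickness and write $X-\E X$ as a sum
of about $L/\eps$ martingale differences. Each is of size at most
$C\sqrt\eps$, which by itself gives only a variance of order one. By Lemma
\ref{lem:diff}, each difference equals, up to $O(\eps)$, $\sqrt\eps$ times an
integral of $V$ against a sum $h$ of products of two waves. One factor in each
product is the wave itself. The other is the wave multiplied by the averaged
observable.

If $h$ were independent of $V$, this integral would be small whenever the
waves are spread out. Lemma \ref{lem:strichartz} shows that they are: although
they are scattered at leading order, they obey the Strichartz estimates of the
free equation over a mean free path. This needs only the increment bounds of
Lemma \ref{lem:incr}, and no regularity of the data or the observable.

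However, $h$ depends on the past of $V$, and conditionally on its past $V$
need not decorrelate in space. Lemma \ref{lem:decouple} removes this
dependence without a logarithmic loss. The resulting variance bound holds
conditionally on any past, and this yields the exponential tails. The mean is
computed separately by a second order expansion, an operator version of the
perturbed test function argument of \cite{BPR1}.

\subsection{The random refraction index}\label{sec:medium}

Let $V(t,y)$ be a real, jointly measurable random field on $\Rm\times\Rm^d$.
Denote by $\cF_t$ and $\cF^t$ the completed $\sigma$-algebras generated by
$V(s,\cdot)$ for $s\le t$ and for $s\ge t$, and put
$\E_t=\E\{\,\cdot\,|\cF_t\}$.

\medskip\noindent
{\bf (A1)} We have $|V|\le1$, $\E V=0$, and
$\E\{V(t,y)V(t+s,y+y')\}=R(s,y')$ with $R$ continuous.

\medskip\noindent
{\bf (A2)} There is a nonincreasing function $\phi:\Rm\to(0,2]$, equal to $2$
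on $(-\infty,0]$, such that $\int_0^\infty(1+r)\sqrt{\phi(r)}\,dr<\infty$ and
\[
|\E_tY-\E Y|\le\phi(s-t)\,\|Y\|_\infty
\qquad\hbox{for all bounded $\cF^s$-measurable }Y .
\]

\noindent
{\bf (A3)} We have $R(t,y)=(2\pi)^{-d}\int e^{ip\cdot y}\tilde R(t,p)dp$,
where $\tilde R(0,\cdot)\in L^1\cap L^\infty$ and
\[
\int\!\!\int(1+|t||p|)\,|\tilde R(t,p)|\,dt\,dp<\infty .
\]
The power spectrum is $\hat R(\omega,p)=\int e^{-i\omega t}\tilde R(t,p)dt$.

\medskip
The bound $1$ in (A1) is a normalization, and (A2) is the classical uniform
mixing condition. The last condition in (A3) is not used in the proof of
Theorem \ref{thm2}. The media of \cite{BPR} satisfy (A1)--(A3). They are
bounded, $\tilde R$ is a Schwartz function, and their Markov semigroup decays
exponentially in $L^\infty$ on functions of mean zero, which gives (A2) with
$\phi(r)\le Ce^{-cr}$. Any medium with a finite range of dependence in $t$
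also satisfies (A2).

Integrals and expectations of operators are understood weakly. Applying (A2)
to matrix elements gives
\begin{equation}\label{eq:mixop}
\|\E_tZ-\E Z\|\le\phi(s-t)\,\mathop{\rm ess\,sup}\|Z\|
\qquad\hbox{for $\cF^s$-measurable operators }Z .
\end{equation}

We need a second consequence of (A2). Regard $V(s)=V(s,\cdot)$ as a random
point of the unit ball of $L^\infty(\Rm^d)$, which is compact and metrizable
in the weak-$*$ topology. Let $\mu$ be its law and $\mu_t$ its conditional law
given $\cF_t$. Testing (A2) on a countable dense set of continuous functions
shows that $|\mu_t-\mu|$ has mass at most $\phi(s-t)$, almost surely. Also
$|\mu_t-\mu|\le\mu_t+\mu$. Hence, for a bounded function $F$ on the ball that
may itself depend on $\cF_t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mixCS}
\Big|\E_tF(V(s))-\int Fd\mu\Big|^2\le
\phi(s-t)\Big(\E_t|F(V(s))|^2+\int|F|^2d\mu\Big).
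\end{equation}

For $h\in L^1(\Rm^d)$ we write $(w,h)=\int w(y)h(y)dy$ and define the seminorm
$N$ by
\begin{equation}\label{eq:N}
N(h)^2=\int|(w,h)|^2d\mu(w)
=\int\tilde R(0,p)\,|\hat h(-p)|^2\frac{dp}{(2\pi)^d}.
\end{equation}
Then $N(h)\le\|h\|_{L^1}$ and $N(h)\le C\|h\|_{L^2}$. The Riesz--Thorin
theorem for the map $h\mapsto(\cdot,h)\in L^2(\mu)$ gives
\begin{equation}\label{eq:Nq}
N(h)\le C\|h\|_{L^q},\qquad1\le q\le2 .
\end{equation}

\section{Convergence and fluctuations of the Wigner transform}
\label{sec:proofs}

\subsection{A priori bounds on the wave field}

We factor out the free propagator $S(t)=e^{it\Delta/2}$ and set
\[
V_t=S(-t)V(t)S(t),\qquad\cK_tM=i[V_t,M],\qquad
G(t,s)=S(-t)U(t)U(s)^*S(s).
\]
Thus $\|V_t\|\le1$ and $\|\cK_tM\|\le2\|M\|$. For $s\le t$ the unitary
operator $G(t,s)$ is measurable with respect to both $\cF_t$ and $\cF^s$, and
\begin{equation}\label{eq:G}
G(t,s)=I-i\sqrt\eps\int_s^tG(t,r)V_r\,dr .
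\end{equation}
Fix an operator $A$ with $\|A\|\le1$ and unit vectors $u_0,v_0$. For
$0\le t\le T$ let
\[
u_t=G(t,0)u_0,\quad v_t=G(t,0)v_0,\quad
B_t=G(T,t)^*S(-T)AS(T)G(T,t),\quad\bar B_t=\E B_t .
\]
The vectors $u_t,v_t$ are $\cF_t$-measurable and Lipschitz in $t$ with
constant $\sqrt\eps$. The operator $B_t$ is $\cF^t$-measurable, $B_T$ is
deterministic, $\|B_t\|\le1$, and
\begin{equation}\label{eq:B}
B_t=B_T+\sqrt\eps\int_t^T\cK_sB_s\,ds,\qquad
X:=\langle U(T)u_0,AU(T)v_0\rangle=\langle u_t,B_tv_t\rangle .
\end{equation}

\begin{lemma}\label{lem:incr}
Let $0\le s\le t\le T$. Then $\|\bar B_t-\bar B_s\|\le C\eps(t-s)$. Moreover,
each of the four processes $w_t=u_t$, $v_t$, $\bar B_t^*u_t$, $\bar B_tv_t$
satisfies
\begin{equation}\label{eq:incr}
\E_s\|w_t-w_s\|^\alpha\le C\big(\eps(t-s)\big)^{\alpha/2},
\qquad2\le\alpha\le8 .
\end{equation}
\end{lemma}
{\bf Proof.} We use (\ref{eq:B}) twice, together with $\E\cK_tB_T=0$, to get
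\[
\frac{d\bar B_t}{dt}=-\eps\int_t^T\E\{\cK_t\cK_rB_r\}dr
=-\eps\int_t^T\E\{\cK_t(\E_t-\E)\cK_rB_r\}dr .
\]
By (\ref{eq:mixop}) the integrand has norm at most $4\phi(r-t)$, which proves
the first claim. It follows that
$\|\bar B_t-\bar B_s\|\le C\sqrt{\eps(t-s)}$, so it is enough to prove
(\ref{eq:incr}) for $w=v$. The bound is obvious if $t-s\le1$ or
$t-s\ge1/\eps$, and we exclude these cases.

By (\ref{eq:G}), (\ref{eq:mixop}) and $\E V_r=0$,
\[
\|\E\{G(t,r)V_r\}\|\le\sqrt\eps\int_r^t\|\E\{G(t,r')V_{r'}V_r\}\|dr'
\le\sqrt\eps\int_r^t\phi(r'-r)dr'\le C\sqrt\eps .
\]
Another use of (\ref{eq:G}) and (\ref{eq:mixop}) gives
\[
\|\E_sv_t-v_s\|\le\sqrt\eps\int_s^t\big(\phi(r-s)+C\sqrt\eps\big)dr
\le C\sqrt{\eps(t-s)} .
\]
Next, $v_t-\E_sv_t$ is the sum over the integers $0\le j<t-s$ of the
martingale differences
\[
(\E_{s+j+1}-\E_{s+j})v_t=\big[(\E_{s+j+1}-\E_{s+j})G(t,s+j)\big]v_{s+j}.
\]
Each has norm at most $2\sqrt\eps\int_0^\infty\phi(r-1)dr$, by (\ref{eq:G})
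and (\ref{eq:mixop}). Burkholder's inequality for Hilbert space valued
martingale differences, $\E\|\sum d_j\|^\alpha\le
C_\alpha\E(\sum\|d_j\|^2)^{\alpha/2}$ \cite{Burkholder}, applied conditionally
on $\cF_s$, completes the proof. \eproof

From now on
\[
(\alpha,q)=\Big(4,\frac d{d-1}\Big)\ \hbox{ if }d\ge2,\qquad
(\alpha,q)=(8,2)\ \hbox{ if }d=1 .
\]
Then $1<q\le2$, $\beta=4/\alpha$ and $2/\alpha+d/(2q)=d/2$. The Strichartz
estimate \cite{KeelTao} for these exponents is
\begin{equation}\label{eq:freeS}
\int_\Rm\|S(t)w\|_{L^{2q}}^\alpha\,dt\le C\|w\|^\alpha .
\end{equation}

\begin{lemma}\label{lem:strichartz}
Let $I=[t_0,t_0+\ell]$ and let $w_t$, $t\in I$, be a continuous $L^2$-valued
process such that, for a constant $\gamma$,
\begin{equation}\label{eq:gamma}
\|w_{t_0}\|\le\gamma,\qquad
\E_{t_0}\|w_t-w_s\|^\alpha\le\gamma^\alpha\big(|t-s|/\ell\big)^{\alpha/2}.
\end{equation}
Let $w'$ be another such process, with constant $\gamma'$. Then
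\begin{equation}\label{eq:bilinear}
\E_{t_0}\int_IN\big(\overline{S(t)w_t}\;S(t)w_t'\big)^2dt
\le C\ell^{1-\beta}(\gamma\gamma')^2 .
\end{equation}
\end{lemma}
{\bf Proof.} Divide $I$ into $2^j$ equal intervals, and let $w^j$ be the step
function equal on each of them to the value of $w$ at its left endpoint. On
each of these intervals $w^j-w^{j-1}$ is constant, and is either zero or an
increment of $w$ over a distance $2^{-j}\ell$. We apply (\ref{eq:freeS}) on
each interval separately:
\[
\E_{t_0}\int_I\|S(t)(w^j_t-w^{j-1}_t)\|_{L^{2q}}^\alpha dt
\le C\,2^j\,2^{-j\alpha/2}\gamma^\alpha .
\]
Since $\alpha>2$, the $\alpha$-th roots of these bounds are summable in $j$.
The term $w^0=w_{t_0}$ is covered by (\ref{eq:freeS}), and $w_t^j\to w_t$ in
$L^2$. Minkowski's inequality and Fatou's lemma give
\[
\E_{t_0}\int_I\|S(t)w_t\|_{L^{2q}}^\alpha dt\le C\gamma^\alpha .
\]
By (\ref{eq:Nq}), the integrand in (\ref{eq:bilinear}) is at most
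$C\|S(t)w_t\|_{L^{2q}}^2\|S(t)w'_t\|_{L^{2q}}^2$. We conclude by H\"older's
inequality, since $4/\alpha=\beta\le1$. \eproof

\subsection{Convergence of the expectation}

Here we prove (\ref{eq:mean}). We first compute the effect of two
interactions with the medium.

\begin{lemma}\label{lem:collision}
For $a\in\cB$,
\[
\Big\|\int_0^\infty\E\{\cK_0\cK_r\Op(a)\}dr-\Op(\cL a)\Big\|
\le C\eps\|a\|_{\cB}.
\]
\end{lemma}
{\bf Proof.} For any bounded operator $M$,
\[
\E\{V(0)MV(r)\}=\int\tilde R(r,p)\,e^{-ip\cdot y}Me^{ip\cdot y}
\frac{dp}{(2\pi)^d},
\]
and the same holds for the opposite order with the exponentials exchanged.
This is clear from the kernels when $M$ has finite rank, and follows in
general by bounded strong approximation. With $P=S(-r)e^{ip\cdot y}S(r)$ and
$P'=e^{-ip\cdot y}$ we obtain
\begin{equation}\label{eq:four}
\E\{\cK_0\cK_rM\}=\int\tilde R(r,p)
\big(P'MP-P'PM+PMP'-MPP'\big)\frac{dp}{(2\pi)^d}.
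\end{equation}
By (\ref{eq:Op}) it suffices to consider
$M=e^{i\zeta\cdot y/2}b(D)e^{i\zeta\cdot y/2}$ with $\zeta=\eps\eta$. This
operator takes the wave vector $k-\zeta/2$ to $k+\zeta/2$ and multiplies by
$b(k)$. The operator $P$ takes $k$ to $k+p$ and multiplies by
$e^{ir\omega_p}$, where $\omega_p=(|k+p|^2-|k|^2)/2$. Therefore the bracket in
(\ref{eq:four}) has the same form as $M$, with $b$ replaced by
\[
e^{ir\omega_p}\big[e^{-i\theta}b(k+p)-e^{i\theta}b(k)\big]
+e^{-ir\omega_{-p}}\big[e^{i\theta}b(k-p)-e^{-i\theta}b(k)\big],
\qquad\theta=\frac{r\,\zeta\cdot p}2 .
\]
Setting $\theta=0$ changes this by at most $2r|\zeta||p|\,\|b\|_\infty$. By
(A3) the integrated error is at most $C\eps|\eta|\,\|b\|_\infty$. When
$\theta=0$, we substitute $(r,p)\to(-r,-p)$ in the second term and use
$\tilde R(-r,-p)=\tilde R(r,p)$. The two terms then combine into an integral
over $r\in\Rm$, which equals $\cL b$. It remains to integrate in $\eta$.
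\eproof

{\bf Proof of (\ref{eq:mean}).} Assume that $\|a_0\|_{\cB}=1$, and let
$M_t=S(-t)\Op(a(L-\eps t))S(t)$. Conjugation by $S(t)$ multiplies
$\hat a(\eta,k)$ by $e^{i\eps t\eta\cdot k}$, so (\ref{eq:transport}) gives
\[
\dot M_t=-\eps\,S(-t)\Op\big(\cL a(L-\eps t)\big)S(t).
\]
In particular $\|M_t\|\le1$ and $\|\dot M_t\|\le C\eps$. By Lemma
\ref{lem:collision} and the stationarity of the covariance,
\begin{equation}\label{eq:cancel}
\Big\|\dot M_t+\eps\int_t^\infty\E\{\cK_t\cK_sM_t\}ds\Big\|\le C\eps^2 .
\end{equation}
The map $\Phi_t(M)=G(t,0)^*MG(t,0)$ is an $\cF_t$-measurable isometry, and
\begin{equation}\label{eq:Phi}
\Phi_t(M)=M+\sqrt\eps\int_0^t\Phi_r(\cK_rM)dr .
\end{equation}
The operator to be estimated in (\ref{eq:mean}) is $\E\Phi_T(M_T)-M_0$. Using
(\ref{eq:Phi}) twice and $\E\cK_sM_s=0$, we find
\begin{equation}\label{eq:twice}
\E\Phi_T(M_T)-M_0=\int_0^T\E\Phi_t(\dot M_t)dt
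+\eps\int_0^T\!\!\int_t^T\E\Phi_t(\cK_t\cK_sM_s)\,ds\,dt .
\end{equation}
Let $Y_{t,s}=\cK_t\cK_sM_s-\E\{\cK_t\cK_sM_s\}$. For $r\le t\le s$,
(\ref{eq:mixop}) gives $\|\E_rY_{t,s}\|\le C\phi(t-r)$. Conditioning on
$\cF_t$ first gives $\|\E_rY_{t,s}\|\le C\phi(s-t)$. We take the geometric
mean of these bounds and use (\ref{eq:Phi}) once more:
\[
\|\E\Phi_t(Y_{t,s})\|=\sqrt\eps\,\Big\|\int_0^t\E\Phi_r(\cK_r\E_rY_{t,s})dr
\Big\|\le C\sqrt\eps\,\sqrt{\phi(s-t)} .
\]
Replacing $\cK_t\cK_sM_s$ by its mean in (\ref{eq:twice}) therefore costs at
most $C\eps^{3/2}T$. For deterministic $M$ we have
$\|\E\cK_t\cK_sM\|\le4\phi(s-t)\|M\|$. Thus replacing $M_s$ by $M_t$ costs at
most $C\eps^2T$, and extending the $s$ integral to infinity costs at most
$C\eps\int_0^\infty r\phi(r)dr$. What remains is bounded by $C\eps^2T$, by
(\ref{eq:cancel}). The total is at most $C(\sqrt\eps L+\eps)$. \eproof

\subsection{Concentration around the expectation}

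We return to $X$ in (\ref{eq:B}). For integers $0\le n<T$ let
$\Delta_n=\E_{n+1}-\E_n$, so that $X-\E_0X=\sum_n\Delta_nX$. For
$0\le t\le s\le T$ define
\begin{equation}\label{eq:h}
h_{t,s}=i\,\overline{S(s)u_t}\;S(s)\bar B_sv_t
-i\,\overline{S(s)\bar B_s^*u_t}\;S(s)v_t ,
\end{equation}
so that $\langle u_t,(\cK_s\bar B_s)v_t\rangle=(V(s),h_{t,s})$. We call a
jointly measurable family $h_{t,s}$ {\em admissible} if $h_{t,s}$ is
$\cF_t$-measurable and
\[
\|h_{t,s}\|_{L^1}\le4,\qquad
\|h_{t,s}-h_{t',s}\|_{L^1}\le4\sqrt\eps\,|t-t'| .
\]
The family (\ref{eq:h}) is admissible, with $\|h_{t,s}\|_{L^1}\le2$. For any
admissible family put
\[
I_n(h)=\int_n^T\Delta_n(V(s),h_{n,s})\,ds .
\]

\begin{lemma}\label{lem:diff}
We have $|\E_0X-\E X|\le C\sqrt\eps$ and $|\Delta_nX|\le C\sqrt\eps$. With $h$
given by (\ref{eq:h}),
\[
|\Delta_nX-\sqrt\eps\,I_n(h)|\le C\eps .
\]
\end{lemma}
{\bf Proof.} By (\ref{eq:B}), $\Delta_nX=\langle u_n,(\Delta_nB_n)v_n\rangle$,
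and $\|\Delta_n\cK_sB_s\|\le4\phi(s-n-1)$ by (\ref{eq:mixop}). This proves the
second bound, and the first is obtained in the same way. Now let
$Z_r=\cK_rB_r-\E\{\cK_rB_r\}$. It is $\cF^r$-measurable, has mean zero, and
$\|Z_r\|\le4$. Since $B_s-\bar B_s=\sqrt\eps\int_s^TZ_rdr$,
\begin{equation}\label{eq:B2}
B_n=B_T+\sqrt\eps\int_n^T\cK_s\bar B_s\,ds
+\eps\int_n^T\!\!\int_s^T\cK_sZ_r\,dr\,ds .
\end{equation}
The first integral produces $\sqrt\eps I_n(h)$. In the second one,
$\|\Delta_n\cK_sZ_r\|\le16\phi(s-n-1)$ by (\ref{eq:mixop}). Also
$\Delta_n=\Delta_n\E_{s+1}$, and hence
$\|\Delta_n\cK_sZ_r\|\le16\phi(r-s-1)$. The geometric mean of the two bounds
is integrable over $n\le s\le r$, uniformly in $n$. \eproof

The next lemma says that an admissible family behaves as if it were
independent of $V(s)$, up to an error of order $\eps$ in the second moment.

\begin{lemma}\label{lem:decouple}
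Let $h$ be admissible and $0\le m\le s\le T$. Then
\[
\E_m|(V(s),h_{s,s})|^2\le C\,\Gamma_m(s),\qquad
\Gamma_m(s):=\E_mN(h_{s,s})^2+\eps+\phi(s-m).
\]
\end{lemma}
{\bf Proof.} Let $\sigma_1^2=\E_m|(V(s),h_{s,s})|^2$ and
$\sigma_2^2=\E_mN(h_{s,s})^2$. We move the first index of $h$ back from $s$ to
$m$ in unit steps. For $0\le j\le j_*=\lceil s-m\rceil$ put
\[
h^j=h_{\max(s-j,m),\,s},\qquad
Q_j=\E_m\big\{|(V(s),h^j)|^2-N(h^j)^2\big\}.
\]
Then $Q_0=\sigma_1^2-\sigma_2^2$. Since $h^{j_*}$ is $\cF_m$-measurable, the
bound on the mass of $|\mu_m-\mu|$ gives $|Q_{j_*}|\le16\phi(s-m)$.

For $j<j_*$ the function $F(w)=|(w,h^j)|^2-|(w,h^{j+1})|^2$ is
$\cF_{s-j}$-measurable, and
\[
Q_j-Q_{j+1}=\E_m\Big\{\E_{s-j}F(V(s))-\int Fd\mu\Big\}.
\]
The Lipschitz bound on $h$ implies that, for $\|w\|_\infty\le1$,
\[
|F(w)|\le8\sqrt\eps\,\big(|(w,h_{s,s})|+4\sqrt\eps\,(j+1)\big).
\]
By (\ref{eq:mixCS}) and Jensen's inequality,
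\begin{align*}
|Q_j-Q_{j+1}|&\le\sqrt{\phi(j)}\,
\Big(\E_m|F(V(s))|^2+\E_m\int|F|^2d\mu\Big)^{1/2}\\
&\le C\sqrt\eps\,\sqrt{\phi(j)}\,
\big(\sigma_1+\sigma_2+\sqrt\eps\,(j+1)\big).
\end{align*}
We sum over $j$, using $\sum(j+1)\sqrt{\phi(j)}<\infty$, and get
\[
\sigma_1^2\le\sigma_2^2+16\phi(s-m)+C\sqrt\eps\,(\sigma_1+\sigma_2+\sqrt\eps).
\]
Young's inequality gives the result. \eproof

\begin{lemma}\label{lem:sum}
Let $h$ be admissible and let $0\le m<T$ be an integer. Then
\[
\sum_{m\le n<T}\E_m|I_n(h)|^2\le
C\Big(1+L+\E_m\int_m^TN(h_{s,s})^2ds\Big).
\]
\end{lemma}
{\bf Proof.} Let $m\le n\le s$. A conditional variance is bounded by the
conditional second moment, so
$\E_m|\Delta_n(V(s),h_{n,s})|^2\le\E_m|\E_{n+1}(V(s),h_{n,s})|^2$. We apply
(\ref{eq:mixCS}) to $F(w)=(w,h_{n,s})$, for which $\int Fd\mu=0$:
\[
\E_m|\Delta_n(V(s),h_{n,s})|^2\le
\phi(s-n-1)\,\E_m\big\{|(V(s),h_{n,s})|^2+N(h_{n,s})^2\big\}.
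\]
Now $\|h_{n,s}-h_{s,s}\|_{L^1}\le4\sqrt\eps(s-n)$. By Lemma
\ref{lem:decouple}, the right side is at most $C\kappa(s-n)^2\,\Gamma_m(s)$,
where $\kappa(r)=(1+r)\sqrt{\phi(r-1)}$. This function is integrable on
$(0,\infty)$. The Minkowski and Cauchy--Schwarz inequalities yield
\[
\E_m|I_n(h)|^2\le C\int_n^T\kappa(s-n)\,\Gamma_m(s)\,ds .
\]
Since $\phi$ is monotone, $\sum_{n\le s}\kappa(s-n)\le C$ for all $s$. The sum
over $n$ is thus at most $C\int_m^T\Gamma_m(s)ds$, and $\eps T=L$. \eproof

{\bf Proof of Theorem \ref{thm2}.} By the singular value decomposition of
$\rho$ and the triangle inequality, it suffices to treat $X$ in (\ref{eq:B}).
Cover $[m,T]$ by at most $1+L$ intervals of length at most $1/\eps$. On each
of them, the four processes of Lemma \ref{lem:incr} satisfy (\ref{eq:gamma})
with $\gamma=C$. Lemma \ref{lem:strichartz} and (\ref{eq:h}) give
\[
\E_m\int_m^TN(h_{s,s})^2ds\le C(1+L)\,\eps^{\beta-1}.
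\]
The remainders in Lemma \ref{lem:diff} contribute at most $C\eps^2(T+1)$ to
the sum of squares. Lemmas \ref{lem:diff} and \ref{lem:sum} therefore show
that, with $\sigma=C\sqrt{\eps^\beta(1+L)}$ and for all $m$,
\[
\E_m\sum_{n\ge m}|\Delta_nX|^2\le\sigma^2,\qquad|\Delta_mX|\le\sigma,\qquad
|\E_0X-\E X|\le\sigma .
\]
We finish with the John--Nirenberg argument for martingales \cite{Garsia}. Let
$X_n=\E_nX$ and $n_0=0$, and let $n_j$ be the first $n>n_{j-1}$ with
$|X_n-X_{n_{j-1}}|>2\sigma$. The first bound above also holds at stopping
times, so Doob's inequality gives $\Pm(n_j<\infty)\le4^{-j}$. If $n_j=\infty$,
the second bound shows that $|X-X_0|\le3j\sigma$. Hence
$\Pm(|X-\E X|>(3j+1)\sigma)\le4^{-j}$ for all $j\ge1$, and so
$\|X-\E X\|_\ex\le C\sigma$. \eproof

{\bf End of the proof of Theorem \ref{thm3}.} Estimate (\ref{eq:wigner})
follows from (\ref{eq:mean}) and Theorem \ref{thm2} with $A=\Op(a_0)$. If
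$a_0\in\cS$, then $k\cdot\nabla_xa_0\in\cB$. By (\ref{eq:sch}) and
(\ref{eq:transport}), the function
$z\mapsto\langle W_\eps(z)-\overline W_\eps(z),a_0\rangle$ is then Lipschitz
with constant $C_{a_0}\eps^{-1/2}\|\rho\|_\tr$. Up to an error
$C_{a_0}\sqrt\eps\|\rho\|_\tr$, we may restrict the supremum in (\ref{eq:sup})
to $z\in\eps\mathbb Z$. It remains to use (\ref{eq:wigner}) and the
consequence $\|\max_{j\le n}|Y_j|\|_\ex\le C\log(1+n)\max_j\|Y_j\|_\ex$ of the
union bound. \eproof

\subsection{Convergence of the back-propagated signal}\label{sec:refocus}

{\bf Proof of Theorem \ref{thm1}.} Part (i) follows from (\ref{eq:J}) and
Theorem \ref{thm2}, so only $\E J_\eps$ has to be identified.

Suppose first that $\chi\in C_c^\infty$. Then $a_0=\chi^2\hat f$ is in $\cB$,
and
\begin{align*}
A_\eps u(y)&=\int\chi(\eps y)\chi(\eps y-\eps y')\,u(y-y')\,f(dy'),\\
\Op(a_0)u(y)&=\int\chi^2(\eps y-\eps y'/2)\,u(y-y')\,f(dy').
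\end{align*}
Hence $\|A_\eps-\Op(a_0)\|\le C_\chi\int\min(1,\eps|y'|)\,|f|(dy')$. This
tends to zero, and is $O(\eps)$ under the assumptions of (iii). By
(\ref{eq:mean}) we may then replace $\E J_\eps$ by
\begin{equation}\label{eq:freeze}
\langle\tau\lambda,\Op(a(L))\tau\psi_0\rangle=\int e^{i\eta\cdot x_0}
\big\langle e^{-i\eps\eta\cdot y/2}\lambda,\,
\hat a(L,\eta,D)\,e^{i\eps\eta\cdot y/2}\psi_0\big\rangle
\frac{d\eta}{(2\pi)^d}.
\end{equation}
If the two exponentials containing $\eps$ are dropped, the right side becomes
$\langle\lambda,b_L(D)\psi_0\rangle$. The error tends to zero by dominated
convergence, and is at most
$\eps\|a_0\|_{\cB}\big(\||y|\lambda\|\,\|\psi_0\|+\|\lambda\|\,\||y|\psi_0\|
\big)$. This proves (iii), and (ii) for smooth $\chi$.

In general, the function $\chi$ in (ii) is Riemann integrable. Choose
uniformly bounded $\chi_n^\pm\in C_c^\infty$ with
$\chi_n^-\le\chi\le\chi_n^+$ such that $\theta_n=\chi_n^+-\chi_n^-$ tends to
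zero in $L^1$. Replacing $\chi$ by $\chi_n^-$ changes $\E J_\eps$ by at most a
fixed constant times
\[
\big(\E\|\theta_n(\eps y)U(T)\tau\psi_0\|^2\big)^{1/2}
+\big(\E\|\theta_n(\eps y)U(T)\tau\lambda\|^2\big)^{1/2}.
\]
We apply the smooth case with aperture $\theta_n$ and $f=\delta_0$. As
$\eps\to0$, the first expectation converges to $\int\theta_n^2d\nu$, where
$\nu$ is the distribution of $x_0+\int_0^LK(s)ds$ when $K(0)$ has density
$(2\pi)^{-d}|\hat\psi_0|^2$. The measure $\nu$ is absolutely continuous.
Indeed, given the jump times, the successive values of $K$ have a joint
density, and $\int_0^LK$ is a linear combination of them with positive
coefficients. Thus $\int\theta_n^2d\nu\to0$ as $n\to\infty$, and the second
expectation is treated in the same way. By (\ref{eq:FK}), the same argument
with the initial density $(2\pi)^{-d}|\hat\lambda\hat\psi_0|$ shows that the
limit $\langle\lambda,\psi^B\rangle$ for $\chi_n^-$ converges to that for
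$\chi$. \eproof

\subsection{Lower bounds on the fluctuations}

{\bf Proof of Theorem \ref{thm4}(i).} A translation of $V$ in $y$ changes
neither $R$ nor $\phi$, so we may take $x_0=0$. We use (\ref{eq:B}) with
$A=A_\eps$, $u_0=\lambda$ and $v_0=\psi_0$. The normalizations only affect
constants.

We correlate $J_\eps$ with $Y=(V(-t_0),g)$, where $t_0\ge0$ and $g\in L^1$.
Since $\E Y=0$, we have $|\E\{YJ_\eps\}|^2\le\|g\|_{L^1}^2\Var J_\eps$. Insert
(\ref{eq:B2}) with $n=0$. By (\ref{eq:mixop}), $\|\E\{Y\cK_sZ_r\}\|$ is
bounded by a constant times $\min(\phi(s),\phi(r-s))$, and therefore
\[
\eps^{-1/2}\,\E\{YJ_\eps\}=\int_0^T
\E\big\{Y\langle\lambda,(\cK_s\bar B_s)\psi_0\rangle\big\}ds+O(\sqrt\eps).
\]
The integrand is bounded by a constant times $\phi(s)$. For fixed $s$ we have
$\|\bar B_s-\bar B_0\|\to0$ by Lemma \ref{lem:incr}, and
$\|\bar B_0-\Op(a(L))\|\to0$ by Section \ref{sec:refocus}. As in
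(\ref{eq:freeze}), $\Op(a(L))$ converges weakly to $b_L(D)$. Hence
\begin{equation}\label{eq:limcov}
\lim_{\eps\to0}\eps^{-1/2}\,\E\{YJ_\eps\}
=\int_0^\infty\E\big\{(V(-t_0),g)\,(V(s),g_s)\big\}ds,
\end{equation}
where
\[
g_s=i\,\overline{S(s)\lambda}\;S(s)b_L(D)\psi_0
-i\,\overline{S(s)b_L(D)^*\lambda}\;S(s)\psi_0 .
\]

We claim that $N(g_0)>0$ for some $\lambda,\psi_0\in\cS$. Note that
$\hat g_0(-p)=i\langle\lambda,[e^{ip\cdot y},b_L(D)]\psi_0\rangle$. Suppose
that $N(g_0)=0$ for all $\lambda,\psi_0$ in a countable dense subset of $\cS$.
The set where $\tilde R(0,p)>0$ has positive measure, so by (\ref{eq:N}) some
$e^{ip\cdot y}$ with $p\ne0$ commutes with $b_L(D)$. Then $b_L$ is periodic.
On the other hand, the jump rates of $K$ are dominated by a fixed integrable
function, so $\sup_{s\le L}|K(s)-k|$ is tight uniformly in $k$. Since $\chi$
has compact support, (\ref{eq:FK}) shows that $b_L(k)\to0$ as $|k|\to\infty$.
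Thus $b_L\equiv0$, contrary to the assumption.

Fix such $\lambda,\psi_0$, take $g=\bar g_0$, and let
$c(s)=\E\{(V(0),g)(V(s),g_s)\}$. This function is continuous and integrable on
$[0,\infty)$, and $c(0)=N(g_0)^2>0$. Hence $\int_{t_0}^\infty c(s)ds\ne0$ for
some $t_0\ge0$. By the stationarity of the covariance, this integral is the
right side of (\ref{eq:limcov}) for the pair $S(t_0)\lambda$, $S(t_0)\psi_0$.
That pair has the required property. \eproof

{\bf Proof of Theorem \ref{thm4}(ii).} Let $L\le1$, and let $e_1,e_2\in
\cS(\Rm)$ be orthonormal. Take $u_0=T^{-1/4}e_1(y/\sqrt T)$ and
$v_0=T^{-1/4}e_2(y/\sqrt T)$. Choose $A$ so that $B_T$ is the orthogonal
projection on $u_0$, and let $X$ be as in (\ref{eq:B}). If $u_t,v_t,\bar B_s$
are replaced by $u_0,v_0,B_T$, then (\ref{eq:h}) becomes the deterministic
function
\[
h^0_s(y)=T^{-1/2}H\Big(\frac sT,\frac y{\sqrt T}\Big),\qquad
H(s,\cdot)=-i\,\overline{S(s)e_1}\;S(s)e_2 .
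\]
Let $X^0=\sqrt\eps\int_0^T(V(s),h_s^0)ds$. Denote by $\Lambda$ the
autocorrelation function of $H\,{\bf 1}_{0\le s\le1}\in L^2(\Rm^2)$. It is
bounded and continuous, and $\Lambda(0,0)>0$. By dominated convergence,
\begin{equation}\label{eq:X0}
\frac{\E|X^0|^2}{\eps\sqrt T}=\int\!\!\int R(s,y)\,
\Lambda\Big(\frac sT,\frac y{\sqrt T}\Big)ds\,dy\ \longrightarrow\
c_0:=\Lambda(0,0)\int R>0 ,
\end{equation}
and $c_0$ does not depend on $L$.

We have $|\E_0X^0|\le C\sqrt\eps$ and $\Delta_nX^0=\sqrt\eps I_n(h^0)$, and
the family $h_{t,s}-h_s^0$ is admissible. By Lemmas \ref{lem:diff} and
\ref{lem:sum} and the orthogonality of martingale differences,
\[
\E|X-\E X-X^0|^2\le C\eps\Big(1+\E\int_0^TN(h_{s,s}-h_s^0)^2ds\Big).
\]
The function $h_{s,s}-h_s^0$ is a sum of four products of the form in
(\ref{eq:bilinear}). In each of them one of the two processes is
\[
u_s-u_0,\qquad v_s-v_0,\qquad\bar B_s^*u_s-B_T^*u_0\qquad\hbox{or}\qquad
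\bar B_sv_s-B_Tv_0 .
\]
By Lemma \ref{lem:incr} these satisfy (\ref{eq:gamma}) on $[0,T]$ with
$\gamma=C\sqrt L$, and the other process satisfies it with $\gamma'=C$. Lemma
\ref{lem:strichartz} gives
\[
\E|X-\E X-X^0|^2\le C\eps+CL\,\eps\sqrt T .
\]
If $CL<c_0/4$, comparison with (\ref{eq:X0}) shows that
$\liminf_{\eps\to0}\Var X/(\eps\sqrt T)\ge c_0/4$. Since
$\eps\sqrt T=\sqrt{\eps L}$, the proof is complete. \eproof

\end{document}
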